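\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}

\title[Integrability by scaling]
{Hitchin's map on cohomology support loci:\\ integrability by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Green and Lazarsfeld \cite{gl} showed that the cohomology support loci in
$Pic^0(X)$ of a smooth projective variety $X$ are finite unions of translated
abelian subvarieties. Hitchin \cite{hit2} showed that the moduli space of Higgs
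bundles on a curve is an integrable system, generically fibered by abelian
varieties. In \cite{a}, Arapura formulated a theorem which brings these two
phenomena together.

To state it, let $M_{Dol}(X,n)$ be the moduli space of polystable Higgs bundles
$(E,\theta)$ of rank $n$ with vanishing rational Chern classes. Hitchin's map is
$$h_X:M_{Dol}(X,n)\to S_n(X)=\bigoplus_{j=1}^n H^0(X,S^j\Omega_X^1),
\qquad (E,\theta)\mapsto(\tr\theta^j)_j.$$
It agrees with the characteristic polynomial up to an automorphism of the
target. Write $H^k(E,\theta)$ for the hypercohomology of
$(\Omega_X^\bullet\otimes E,\theta\wedge)$. Let $\Sigma^k_m(X,n)$ be the set of
polystable $(E,\theta)$ with $\dim H^k(E,\theta)\ge m$.

\begin{thm}[{\cite[1.3, 4.11]{a}}]\label{thm:main}
The set $\Sigma^k_m(X,n)$ is Zariski closed in $M_{Dol}(X,n)$. Let $\Sigma$ be an
irreducible component which contains a stable point, let $\tilde\Sigma$ be its
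normalization, and let $\tilde h:\tilde\Sigma\to B=h_X(\Sigma)$ be the induced
map. Then:
\begin{enumerate}
\item[(i)] $\tilde h$ is generically lagrangian. That is, over some dense
nonsingular Zariski open set $U\subseteq B$, the space $\tilde\Sigma$ is a
holomorphic symplectic manifold and $\tilde h$ is a submersion with lagrangian
fibers.
\item[(ii)] The connected components of the fibers over $U$ are abelian
varieties of dimension $\frac12\dim\Sigma$.
\end{enumerate}
\end{thm}

The symplectic form is pulled back from the moduli space of a curve, as in
\cite{a}. The purpose of this note is to give a short proof of the theorem,
based on the following observation. Take components of Hitchin's map of degrees
$j$ and $j'$, and form their Poisson bracket on $\Sigma$. When $\theta$ is
replaced by $t\theta$, the bracket is multiplied by $t^{j+j'-1}$. On the other
hand, it is bounded by the product of the lengths of two gradients, and this
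product is $O(t^{j+j'-2})$ as $t\to\infty$. So the bracket is zero, and Hitchin's
map cuts the dimension at least in half. The same reasoning applies to the
singular and nonstable points of $\Sigma$. Their image is then too small to
contain a general point of $B$, so these points never have to be studied.

The only earlier argument known to us is the one in \cite{a}. Besides the
foundational facts recalled in section 2, it uses Verbitsky's desingularization
of quaternionic varieties \cite{v} and Hitchin's integrability theorem for
curves. We use neither, and the second comes out as a special case. The two are
combined in \cite{a} by means of the assertion \cite[3.2]{a} that a lagrangian
map stays generically lagrangian on any hyperk\"ahler submanifold. That assertion
is false in general (example \ref{ex:linear}), so the present proof also closes
a gap.

Several of our steps are due to Arapura, and we include their short proofs. They
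are the passage to a curve, the closedness and $\C^*$-invariance of the loci
\cite[4.6, 6.2]{a}, and the topological bound on the dimension of a fiber
\cite[4.12]{a}. This bound follows the main theorem there, whereas here it is an
input. The joint use of the Betti and Dolbeault structures goes back to Deligne
and Simpson \cite{s3}, and the function $\|\theta\|^2$ and its relation to the
circle action to Hitchin \cite{hit1}. Among related results, Biswas \cite[8.2]{b}
proved a commutativity theorem for higher dimensional Hitchin maps. Biswas, Heller
and Schaposnik \cite[3.2, 3.3]{bhs} note that restriction to a curve is
hyperk\"ahler but in general not Poisson. Tran \cite{t} has recently described the
components of the Betti support loci in rank two. We have not seen the scaling
argument, or its use for avoiding singularities, elsewhere.

Section 3 contains the scaling argument, and section 4 deduces the theorem. The
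last section gives two examples. Varieties are complex and carry their reduced
structure, $X$ is connected, and dimensions are complex. All Higgs bundles have
vanishing rational Chern classes.

\section{Moduli spaces}

Nothing in this section is new. Let $M_B(X,n)$ be the moduli space of semisimple
local systems of rank $n$ on $X$.

\begin{thm}[Simpson \cite{s1,s2}]\label{thm:simpson}\
\begin{enumerate}
\item[(a)] $M_{Dol}(X,n)$ is quasiprojective and $M_B(X,n)$ is affine. Each is a
good quotient, by a reductive group, of a scheme $R$ of finite type. This scheme
carries a family, constant up to isomorphism along orbits, which contains every
semistable Higgs bundle (respectively local system) of rank $n$. Each member is
an iterated extension of stable (respectively irreducible) objects, and its image
in the quotient is their direct sum.
\item[(b)] There is a homeomorphism $M_{Dol}(X,n)^{an}\cong M_B(X,n)^{an}$. It
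matches stable Higgs bundles with irreducible local systems, and commutes with
direct sums and pullbacks. If $(E,\theta)$ corresponds to $V$, then
$H^k(E,\theta)\cong H^k(X,V)$.
\item[(c)] The morphism $h_X$ is proper.
\end{enumerate}
\end{thm}

We regard the two moduli spaces as one topological space $M(X,n)$ with two
algebraic structures. The Dolbeault structure is meant unless we say otherwise.
The stable locus $M^s(X,n)$ is Zariski open for both. Direct sums and pullbacks
can be formed in families, so they give morphisms for both. They commute with the
action $t(E,\theta)=(E,t\theta)$ of $\C^*$, which is algebraic on $M_{Dol}$.

Now let $C$ be a smooth projective curve of genus at least $2$. Fix a K\"ahler
metric on $C$ and a $C^\infty$ hermitian bundle of rank $n$ and degree $0$. We
write $\|\cdot\|$ for $L^2$ norms on $C$.

\begin{thm}[Hitchin \cite{hit1}; Fujiki \cite{fu} in general rank]
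\label{thm:hk}
Both structures on $M^s(C,n)$ are nonsingular, with the same underlying
$C^\infty$ manifold. This is the quotient by the unitary gauge group of the
manifold of irreducible solutions $(A,\theta)$ of
$$F_A+[\theta,\theta^*]=0,\qquad \bar\partial_A\theta=0.$$
It has a hyperk\"ahler structure $(g,\I,\J,\K=\I\J)$, in which $\I$ and $\J$ are
the Dolbeault and Betti complex structures. The length of a tangent vector $v$ is
given by
$$|v|^2=\min\,(\|a\|^2+\|b\|^2),$$
where $(a,b)$ runs over the first order variations of the solution
$(\bar\partial_A,\theta)$ which represent $v$. The $\I$-holomorphic symplectic
form
$$\omega(v,v')=g(\J v,v')+\sqrt{-1}\,g(\K v,v')$$
is a constant multiple of $\int_C\tr(a\wedge b'-a'\wedge b)$.
\end{thm}

If $|t|=1$, then $(A,t\theta)$ is again a solution, and the last formula gives
\begin{equation}\label{eq:weight}
t^*\omega=t\,\omega.
\end{equation}
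Both sides are holomorphic in $t$, so this holds for all $t\in\C^*$.

To reach the nonstable points, we work on the products
$$P=M^s(C,n_1)\times\dots\times M^s(C,n_l),\qquad n_1+\dots+n_l=n.$$
The formulas for $|v|$ and $\omega$, and \eqref{eq:weight}, hold on $P$ as they
stand, with $\theta$, $a$ and $b$ block diagonal. The direct sum map
$\sigma:P\to M(C,n)$ has finite fibers, by uniqueness of the stable summands. As
the partition of $n$ varies, the images of these maps cover $M(C,n)$. Put
$h=h_C\circ\sigma$.

\section{Poisson brackets}

By a \emph{hamiltonian of degree $j$} we mean a function
$f=\ell(\tr\theta^j)$ on $P$, where $1\le j\le n$ and $\ell$ is a linear form on
$H^0(C,K_C^{\otimes j})$. These are the components of $h$. Let
$\mu=\|\theta\|^2$. This is gauge invariant, so it is a $C^\infty$ function on
$P$.

\begin{lemma}\label{lem:growth}
Let $f$ be a hamiltonian of degree $j$ and let $z\in P$. Then
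$|df|_{tz}=O(t^{j-1})$ as the real number $t$ tends to $+\infty$.
\end{lemma}

\begin{proof}
It suffices to show that $\mu(tz)\le t^2\mu(z)$ for $t\ge1$, and that
$|df|\le c\,\mu^{(j-1)/2}$ on $P$ for some constant $c$. Represent each tangent
vector $v$ by its minimal pair $(a,b)$, so that $\|b\|\le|v|$. In particular
$$|d\mu(v)|\le2\|\theta\|\,\|b\|\le2\|\theta\|\,|v|.$$
Let $\xi$ generate the real flow $z\mapsto e^sz$. Then $\I\xi$ generates the
circle action, so $(0,\sqrt{-1}\,\theta)$ is one of its representatives. Hence
$|\xi|=|\I\xi|\le\|\theta\|$, and $d\mu(\xi)\le2\mu$. Integration gives the first
inequality.

For the second, the derivative of $\tr\theta^j$ along $v$ is $jq$, where
$q=\tr(\theta^{j-1}b)$. Thus $q$ lies in the finite dimensional space
$H^0(C,K_C^{\otimes j})$. On this space, the function $(\int_C|q|^{2/j})^{j/2}$
is continuous, homogeneous of degree one, and positive away from $0$. So a
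multiple of it bounds $|\ell|$. By H\"older's inequality,
$$|df(v)|=j\,|\ell(q)|
\le c\Big(\int_C|\theta|^{2(j-1)/j}\,|b|^{2/j}\Big)^{j/2}
\le c\,\|\theta\|^{j-1}\|b\|\le c\,\mu^{(j-1)/2}\,|v|,$$
where $c$ depends only on $\ell$, $n$ and the metric of $C$.
\end{proof}

A locally closed submanifold of $P$ is \emph{quaternionic} if its tangent spaces
are preserved by $\I$ and $\J$.

\begin{thm}\label{thm:commute}
Let $N\subseteq P$ be a connected $\C^*$-invariant quaternionic submanifold. Then
$\omega|_N$ is symplectic, and the hamiltonians Poisson commute on $N$.
Consequently, at every point, $d(h|_N)$ has coisotropic kernel and rank at most
$\frac12\dim N$.
\end{thm}

\begin{proof}
Since $\omega(v,\J v)=|v|^2$, the form $\omega|_N$ is nondegenerate. So each
hamiltonian $f$ determines a vector field $v_f$ on $N$ with
$\omega(v_f,\cdot)=df$ on $TN$. From $|v_f|^2=df(\J v_f)$ we get $|v_f|\le|df|$.
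Therefore the bracket $\{f,f'\}=df(v_{f'})$ on $N$ satisfies
$$|\{f,f'\}|\le|df|\,|df'|.$$
Let $f$ and $f'$ have degrees $j$ and $j'$. By \eqref{eq:weight}, their bracket is
homogeneous of degree $j+j'-1$. For $z\in N$, lemma \ref{lem:growth} now gives
$$t^{j+j'-1}\,|\{f,f'\}(z)|=|\{f,f'\}(tz)|=O(t^{j+j'-2}),\qquad t\to+\infty.$$
Hence $\{f,f'\}(z)=0$. This says that the vectors $v_f(z)$ span an isotropic
subspace of $T_zN$. Its $\omega$-orthogonal is the kernel of $d(h|_N)$, and the
last statement follows.
\end{proof}

\section{Cohomology support loci}

Call a subset of $M(X,n)$ or of $P$ \emph{admissible} if it is $\C^*$-invariant
and is Zariski closed for both algebraic structures. Its dimension is the same
for both, being half of its topological dimension. Admissibility is the only
property of the support loci that we need.

\begin{prop}\label{prop:adm}
$\Sigma^k_m(X,n)$ is admissible.
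\end{prop}

\begin{proof}
Let $R$ be either of the schemes in \ref{thm:simpson}(a). Locally on $R$, the
cohomology of the members of the family is computed by a bounded complex of
vector bundles. For Higgs bundles this is the base change theorem, and for local
systems one takes the cochains of a finite triangulation. So the condition
$\dim H^k\ge m$ defines a closed invariant subset of $R$, and its image in the good
quotient is closed. By the long exact sequence, $\dim H^k$ cannot drop when an
extension is replaced by the direct sum. Together with \ref{thm:simpson}(b), this
shows that the image is $\Sigma^k_m(X,n)$ in both cases. Finally, multiplying by
$t^p$ in degree $p$ identifies the complexes of $(E,\theta)$ and $(E,t\theta)$.
\end{proof}

\begin{lemma}\label{lem:reg}
An admissible set $W\subseteq P$ has the same nonsingular locus $W_{reg}$ for both
structures. Hence $W-W_{reg}$ is admissible, and the connected components of
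$W_{reg}$ are $\C^*$-invariant quaternionic submanifolds.
\end{lemma}

\begin{proof}
Near a point which is nonsingular for one structure, $W$ is a $C^\infty$
submanifold. The other complex structure preserves its tangent spaces on a dense
set, namely at the points which are nonsingular for that structure. By continuity
it preserves all of them. So, near the given point, $W$ is a complex submanifold
for the other structure as well.
\end{proof}

\begin{prop}\label{prop:half}
Let $Z\subseteq M(C,n)$ be admissible and nonempty. Then
\begin{enumerate}
\item[(a)] $\dim h_C(Z)\le\frac12\dim Z$;
\item[(b)] $\dim F\le\frac12\dim Z$ for every projective subvariety
$F\subseteq Z$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $W\subseteq P$ is admissible and nonempty, then
$\dim h(W)\le\frac12\dim W$. Indeed, by \ref{lem:reg} we can apply theorem
\ref{thm:commute} to the components of $W_{reg}$, and induction on the dimension
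to $W-W_{reg}$. Now take the sets $W=\sigma^{-1}(Z)$, one for each partition of
$n$. They are admissible, they have dimension at most $\dim Z$, and their images
cover $Z$.

(b) A Stein space of dimension $d$, singular or not, has no homology in degrees
above $d$ \cite{n}. This applies to $Z$, which is affine for the Betti structure.
But $Z$ is quasiprojective for the Dolbeault structure, and $F$ has positive
degree with respect to an ample class. So $H_{2\dim F}(Z,\Z)\ne0$.
\end{proof}

In view of \ref{prop:adm}, the next result completes the proof of theorem
\ref{thm:main}.

\begin{thm}\label{thm:general}
Let $Y\subseteq M(X,n)$ be admissible, and let $\Sigma$ be an irreducible component
of $Y$ which contains a stable point. Then statements (i) and (ii) of theorem
\ref{thm:main} hold for $\Sigma$.
\end{thm}

\begin{proof}
\emph{Passage to a curve.} Choose a morphism $C\to X$ from a smooth projective
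curve of genus at least $2$ which is surjective on fundamental groups. By the
Lefschetz theorem, a general complete intersection of high degree in $X$ will do
(in $X\times\PP^2$, if $\dim X\le1$). Let $\rho:M(X,n)\to M(C,n)$ be the
pullback. The representations of $\pi_1(X)$ form a closed invariant subscheme of
those of $\pi_1(C)$. So $\rho$ is a closed immersion for the Betti structures,
and it preserves irreducibility. In particular $\rho$ is injective and
topologically proper, so it is finite for the Dolbeault structures. Thus
$\rho(Y)$ is admissible, and $Z=\rho(\Sigma)$ is an irreducible component of it
which meets $M^s(C,n)$.

It follows that $Z$ is the closure of a connected component $N$ of
$(\rho(Y)\cap M^s(C,n))_{reg}$. By \ref{lem:reg}, $N$ is a $\C^*$-invariant
quaternionic submanifold, say of dimension $2r$, and it is Zariski open in
$\rho(Y)$ for both structures. Its classical closure $Z$ is therefore its Zariski
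closure for both. So $Z$ and $Z-N$ are admissible, and $\dim(Z-N)<2r$.

The map $\tilde\Sigma\to Z$ is finite and generically injective, hence
birational. It is thus an isomorphism over the nonsingular open set $N$, which we
now also regard as a subset of $\tilde\Sigma$. Let $p:B\to S_n(C)$ be the pullback
of symmetric differentials. Then $p\circ\tilde h$ is the proper map induced by
$h_C\circ\rho$, and $\tilde h$ is onto. So $p$ is a proper map of affine
varieties, and hence is finite.

\emph{The general fiber lies in $N$.} The fibers of $\tilde h$ are projective and
map finitely to $Z$. By \ref{prop:half}(b) they have dimension at most $r$, so
$\dim B\ge r$. If $Z-N$ is nonempty, then \ref{prop:half}(a) gives
$$\dim\tilde h(\tilde\Sigma-N)=\dim h_C(Z-N)\le\tfrac12\dim(Z-N)<r.$$
So $\tilde h^{-1}(U)\subseteq N$ for some dense nonsingular Zariski open set
$U\subseteq B$. By generic smoothness, we may assume that $\tilde h$ is a
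submersion over $U$ and that $p$ is an immersion on $U$.

\emph{Conclusion.} Over $U$ we have $\ker d\tilde h=\ker d(h_C|_N)$. This space is
coisotropic by \ref{thm:commute}, and has dimension at most $r$. It is therefore
lagrangian, which proves (i) and shows that $\dim B=r$.

For (ii) we use the usual argument of Liouville and Arnold. Let $F$ be a connected
component of the fiber over $u\in U$. Since $p$ is an immersion, we can choose $r$
hamiltonians which come from local coordinates on $U$ at $u$. Their vector fields
are independent at each point of $F$. By \ref{thm:commute} they are tangent to $F$
and commute. As $F$ is compact and connected, they integrate to a transitive action
of $\C^r$ with discrete stabilizer. So $F$ is a complex torus of dimension $r$, and
it is projective.
\end{proof}

\section{Examples}

These examples are not needed for the proof. They show why section 3 cannot be
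replaced by a formal argument about hyperk\"ahler manifolds.

\begin{ex}\label{ex:linear}
Give $\HH^2$ its flat metric, with $\I,\J,\K$ acting as left multiplication by
$i,j,k$. The subspace $V=\C^2$ is $\I$-complex and $\J V=\K V=V^\perp$. So the
projection $\HH^2\to\HH^2/V$ is a lagrangian map. The subspace
$Y=\{(q,qj)\mid q\in\HH\}$ is quaternionic, and $Y\cap V=0$. The projection is
therefore injective on $Y$, and its fibers there are points, which are not
lagrangian. This contradicts \cite[3.2]{a}. The proof given there assumes that the
splitting $V\oplus\J V$ of a tangent space induces a splitting of each
quaternionic subspace.
\end{ex}

\begin{ex}
Consider $T^*\PP^1$ with the Eguchi--Hanson metric. It is quasiprojective for $\I$
and is an affine quadric for $\J$. Scaling the fibers gives a $\C^*$-action
satisfying \eqref{eq:weight}. The moment map $T^*\PP^1\to\mathfrak{sl}_2(\C)^*$ is
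proper and homogeneous of degree one. Nevertheless its components do not commute,
and its general nonempty fiber is a point. What this space lacks is the growth
estimate of lemma \ref{lem:growth}.
\end{ex}

\end{document}
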